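\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dmu}{\,\mathrm d\mu}

\begin{document}

\title{Quantitative recurrence: a short proof by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B20, Secondary 60F15}
\keywords{Recurrence, piecewise linear maps, conditional Borel--Cantelli lemma}

\begin{abstract}
Let $T$ be an expanding piecewise linear map of $[0,1]^d$ with full, diagonal branches, and let $R(x,N)$ count the times $n\le N$ at which $T^nx$ falls in a prescribed rectangle centred at $x$. Levesley, Li, Simmons and Velani obtained an almost sure asymptotic formula for $R(x,N)$ with error $O(\Psi^{1/2}(\log\Psi)^{3/2+\varepsilon})$, where $\Psi$ is the total volume of the first $N$ rectangles. We give a short proof that needs neither a mixing estimate nor the G\'al--Koksma lemma. It also lowers the exponent of the logarithm to $1/2+\varepsilon$.
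\end{abstract}

\maketitle

\section{Introduction: background and aims}

Suppose that $T$ preserves a probability measure $\mu$ on a metric space $X$, and fix radii $\psi(n)\ge0$. The \emph{shrinking target problem} asks how often $T^nx$ lands within $\psi(n)$ of a given point $x_0$. The \emph{recurrence problem} asks the same question with $x_0$ replaced by the initial point $x$. It thus concerns the sets and the counting function
\[
A_n:=\{x\in X: T^nx\in B(x,\psi(n))\},\qquad R(x,N):=\#\{1\le n\le N: x\in A_n\}.
\]

For shrinking targets there is a standard route, going back to Philipp \cite{Philipp}. The events are preimages of balls, so mixing bounds their correlations. The G\'al--Koksma lemma \cite{GK}, \cite[Lemma~1.5]{Harman} then gives an asymptotic formula with an error term. The sets $A_n$ are not preimages of balls, and the recurrence theory is more recent. Zero--one laws can be found in \cite{HLSW}, and asymptotic formulae under various hypotheses are due to Persson \cite{Persson}, Rodriguez Sponheimer \cite{RS} and He \cite{He}. For piecewise linear maps with full branches, Levesley, Li, Simmons and Velani \cite{LLSV} matched the shrinking target result, error term included. Later, Persson and Rodriguez Sponheimer \cite{PS} obtained error terms under threefold mixing and a short return time condition. Huang, Li and Velani \cite{HuLV} treated Gibbs measures on self-conformal sets and showed that the main term must in general depend on $x$. See \cite{survey} for a survey.

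Our purpose is to give a simpler proof of the main theorem of \cite{LLSV}. The original argument estimates $\mu(A_n)$ and $\mu(A_m\cap A_n)$. To do so it describes $A_m$ on each cylinder, cuts the pieces into small rectangles adapted to the radii at time $n$, and applies exponential mixing to each rectangle. It ends with the G\'al--Koksma lemma.

We avoid these steps by centring differently. From the characteristic function of $A_n$ we subtract its mean \emph{on each cylinder of order $n$}, rather than its overall mean. The difference is exactly orthogonal to every function of the first $n$ digits of $x$. These digits decide whether $x\in A_m$ for all but a few $m\le n$, and the number of undecided $m$ is bounded in mean square. That one bound controls the variance and also allows us to apply Doob's maximal inequality, the only result we quote beyond basic measure theory.

\section{The setting and statement of results}

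Throughout, $\mu$ is Lebesgue measure. Constants implied in almost sure statements may depend on $x$. An error term involving a sum that remains bounded is to be read as $O(1)$.

We state the one-dimensional result first.

\begin{theorem}\label{thm1}
Let $T:[0,1]\to[0,1]$ be piecewise linear, with at least two intervals of linearity, each mapped onto $[0,1]$. Let $\psi(n)\to0$ and put $\Psi(N):=2\sum_{n=1}^N\psi(n)$. Then for every $\varepsilon>0$ and $\mu$-almost every $x$,
\[
R(x,N)=\Psi(N)+O\big(\Psi(N)^{1/2}(\log\Psi(N))^{1/2+\varepsilon}\big).
\]
\end{theorem}

This is a special case of Theorem~\ref{thm2} below, which allows any dimension and any radii. The setting is that of \cite{LLSV}.

\begin{itemize}
\item $X:=[0,1]^d$, with the maximum norm $|\cdot|$. Up to a null set, $X$ is the disjoint union of a finite or countable family $\PP_1$ of open coordinate-parallel rectangles. On each of them $T$ is affine, has diagonal derivative and maps onto $(0,1)^d$.

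\item $T$ is expanding: for some $\gamma\in(0,1)$, all sides of all rectangles in $\PP_1$ have length at most $\gamma$. For $d=1$ this is automatic once there are two branches. For $d>1$ it can be weakened, see \S\ref{weak}.

\item $\dist$ denotes either the usual distance on $[0,1]$ or the distance modulo one. Given functions $\psi_1,\dots,\psi_d:\N\to\R_{\ge0}$, we put
\begin{gather*}
B_n(x):=\{y\in X:\dist(y_i,x_i)\le\psi_i(n)\text{ for }1\le i\le d\},\\
A_n:=\{x\in X:T^nx\in B_n(x)\},\qquad \Psi(N):=2^d\sum_{n=1}^N\psi_1(n)\cdots\psi_d(n),
\end{gather*}
and define $R(x,N)$ as before. All proofs are unchanged if the inequalities defining $B_n(x)$ are strict.
\end{itemize}

Let $\PP_n$ be the family of cylinders of order $n$, that is, the rectangles of linearity of $T^n$, and let $\PP_0:=\{X\}$. We discard the null set of points that do not lie in a cylinder of every order, and write $J_n(x)$ for the member of $\PP_n$ containing $x$. Since $T^n$ maps each $J\in\PP_n$ affinely onto the cube, we have the following two facts.

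\begin{enumerate}
\item[\textbf{[F1]}] Cylinders of order $n$ have diameter at most $\gamma^n$, and $T^mJ_n(x)\subseteq J_{n-m}(T^mx)$ for $m\le n$.
\item[\textbf{[F2]}] $\mu(J\cap T^{-n}F)=\mu(J)\mu(F)$ for every $J\in\PP_n$ and every measurable $F\subseteq X$.
\end{enumerate}

\begin{theorem}\label{thm2}
Let $T$ be as above and let $\psi_1,\dots,\psi_d$ be arbitrary. Then for every $\varepsilon>0$ and $\mu$-almost every $x$,
\begin{equation}\label{main}
R(x,N)=\sum_{n=1}^N\mu(B_n(x))+O\big(\Psi(N)^{1/2}(\log\Psi(N))^{1/2+\varepsilon}\big).
\end{equation}
The main term may be replaced by $\Psi(N)$ in either of the following cases:
\begin{enumerate}
\item[(a)] $\psi_i(n)\to0$ for each $i$;
\item[(b)] $\dist$ is the distance modulo one and $\psi_i(n)\le1/2$ for all $i$ and $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{LLSV} the formula is stated with main term $\Psi(N)$, exponent $3/2+\varepsilon$ and no condition on the radii. The proof there takes the measure of a ball in $[0,1]$ to be twice its radius, and some proviso such as (a) or (b) is needed. For example, if $d=1$ and $\psi\equiv1$, then $R(x,N)\le N$ while $\Psi(N)=2N$. If $\psi\equiv1/4$ and $\dist$ is the usual distance, then \eqref{main} gives $R(x,N)\sim(x+1/4)N$ for almost every $x<1/4$, while $\Psi(N)=N/2$.

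Formula \eqref{main} needs no proviso and has the smaller error term. It shows that the formula of \cite{LLSV} holds exactly when $\Psi(N)-\sum_{n\le N}\mu(B_n(x))$ almost surely lies within the error allowed there. So Theorem~\ref{thm2} contains every case in which that formula is true.
\end{remark}

\begin{remark}
The papers \cite{He,HuLV,PS} cover systems that we do not consider, and the gain here is in the proof and the error term. Freezing the centre of the target by the triangle inequality, as we do in \S\ref{complete}, is a standard device; compare \cite{HLSW,LLSV}. Bounds for thin annuli are also standard; compare \cite{HuLV,PS}.
\end{remark}

\section{A mechanism for counting}

In this section $(X,\mu)$ is any probability space. Let $\PP_1,\PP_2,\dots$ be successively finer countable partitions into cells of positive measure, and let $J_n(x)$ be the cell of $\PP_n$ containing $x$. Write $E_nf(x)$ for the mean of $f$ over $J_n(x)$. Doob's inequality \cite[\S14.11]{Williams} states that
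\begin{equation}\label{doob}
\Big\|\max_{1\le k\le N}|E_kf|\Big\|_2\le2\|f\|_2\qquad(f\in L^2(\mu),\ N\in\N).
\end{equation}
Given measurable sets $A_1,A_2,\dots$, put
\[
q_n:=E_n\chi_{A_n},\qquad\phi_n:=\sup q_n\le 1,\qquad\Phi(N):=\sum_{n=1}^N\phi_n,
\]
and count the events left undecided at time $n$ by
\[
V_n(x):=\#\{1\le m\le n:\chi_{A_m}\text{ is not constant on }J_n(x)\}.
\]

\begin{lemma}\label{count}
Suppose that $\|V_n\|_2\le C$ for all $n$. Then for every $\varepsilon>0$ and $\mu$-almost every $x$,
\[
\sum_{n=1}^N\chi_{A_n}(x)=\sum_{n=1}^Nq_n(x)+O\big(\Phi(N)^{1/2}(\log\Phi(N))^{1/2+\varepsilon}\big).
\]
\end{lemma}

\begin{proof}
Note that $\mu(A_n)\le\phi_n$. If $\Phi$ is bounded, then both sums are almost surely bounded, so we assume that $\Phi(N)\to\infty$. Put $g_n:=\chi_{A_n}-q_n$ and $S_N:=g_1+\dots+g_N$, with $S_0:=0$. Then
\begin{equation}\label{centred}
E_ng_n=0,\qquad E_n|g_n|=2q_n(1-q_n)\le2\phi_n.
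\end{equation}
The functions $q_1,\dots,q_n$ and $V_n$ are constant on each cell of $\PP_n$. For $k\le n$, the sum $S_k$ therefore varies by at most $V_n$ on such a cell, and so
\begin{equation}\label{osc}
|S_k-E_nS_k|\le V_n\qquad(k\le n).
\end{equation}

\emph{Step 1: the variance.} By \eqref{centred}, $g_n$ is orthogonal to $E_nS_{n-1}$. Hence
\[
\int g_nS_{n-1}\dmu=\int g_n\,(S_{n-1}-E_nS_{n-1})\dmu\le\int V_n\,E_n|g_n|\dmu\le2C\phi_n.
\]
Also $\int g_n^2\dmu\le\int|g_n|\dmu\le2\phi_n$. Summing the identity $S_n^2-S_{n-1}^2=g_n^2+2g_nS_{n-1}$ gives
\begin{equation}\label{var}
\|S_N\|_2^2\le(2+4C)\,\Phi(N).
\end{equation}

\emph{Step 2: a subsequence.} For $j\in\N$, let $N_j$ be the least integer with $\Phi(N_j)\ge j$, so that $\Phi(N_j)<j+1$. We have $E_kg_n=E_kE_ng_n=0$ for $n>k$. Thus $E_kS_N=E_kS_k$ for $k\le N$, and \eqref{osc} yields
\[
|S_k|\le|E_kS_N|+V_k\qquad(k\le N).
\]
Take $N=N_t$ and apply \eqref{doob} and \eqref{var} to get
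\[
\int\max_{j\le t}S_{N_j}^2\dmu\le8\|S_{N_t}\|_2^2+2\sum_{j=1}^t\|V_{N_j}\|_2^2=O(t).
\]
It follows that the series $\sum_{r\ge1}2^{-r}r^{-1-2\varepsilon}\max_{j\le2^r}S_{N_j}^2$ has finite integral, so its terms are almost surely bounded. Choosing $r$ with $2^{r-1}<j\le2^r$, we find that almost surely
\begin{equation}\label{sub}
S_{N_j}=O\big(j^{1/2}(\log j)^{1/2+\varepsilon}\big)\qquad(j\ge2).
\end{equation}

\emph{Step 3: all $N$.} Let $N_j\le N\le N_{j+1}$. Since $g_n\ge-\phi_n$ and $\Phi(N_{j+1})-\Phi(N_j)<2$, we have
\[
S_{N_j}-2\le S_N\le S_{N_{j+1}}+2.
\]
As $j\le\Phi(N)$, the lemma follows from \eqref{sub}.
\end{proof}

\begin{remark}
The centring by $q_n$ is that of L\'evy's conditional Borel--Cantelli lemma \cite[\S12.15]{Williams}, in which $A_n$ would be decided by $\PP_{n+1}$. Comparing a sum with a nearby martingale is the idea behind the methods of Gordin \cite{Gordin} and McLeish \cite{McLeish}. Sampling at the times $N_j$ comes from Schmidt's version of the G\'al--Koksma argument \cite{Schmidt,Harman}.

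A reader who accepts \cite[Lemma~1.5]{Harman}, as \cite{LLSV} does, and wants only the exponent $3/2+\varepsilon$ may stop after Step~1. That step applies equally to any block $g_a+\dots+g_b$, which verifies the hypothesis of that lemma for the non-negative functions $g_n+\phi_n$ with means $\phi_n$.
\end{remark}

\subsection{The proof of Theorem~\ref{thm2} modulo two estimates}\label{modulo}

We apply Lemma~\ref{count} to the cylinder partitions and the recurrence sets $A_n$. For $m\le n$, let $D_{m,n}$ be the union of the cylinders of order $n$ on which $\chi_{A_m}$ is not constant. We need the following two estimates.

\begin{proposition}\label{mean}
For all $n$ and $z$, we have $|q_n(z)-\mu(B_n(z))|\le4d\gamma^n$.
\end{proposition}

\begin{proposition}\label{undecided}
For $1\le m\le n$, we have $\mu(D_{m,n})\le4d(\gamma^m+\gamma^{n-m})$.
\end{proposition}

Since $V_n=\sum_{m=1}^n\chi_{D_{m,n}}$, Proposition~\ref{undecided} gives
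\[
\|V_n\|_2\le\sum_{m=1}^n\mu(D_{m,n})^{1/2}\le\frac{4\sqrt d}{1-\sqrt\gamma},
\]
so Lemma~\ref{count} applies. By Proposition~\ref{mean} and the bound $\mu(B_n(x))\le2^d\psi_1(n)\cdots\psi_d(n)$,
\[
\sum_{n=1}^Nq_n(x)=\sum_{n=1}^N\mu(B_n(x))+O(1)\qquad\text{and}\qquad\Phi(N)\le\Psi(N)+O(1).
\]
This proves \eqref{main}. In cases (a) and (b), each $x\in(0,1)^d$ satisfies $\mu(B_n(x))=2^d\psi_1(n)\cdots\psi_d(n)$ for all large $n$, so the main term is $\Psi(N)+O(1)$. \qed

\section{Completing the proof of Theorem~\ref{thm2}: the two estimates}\label{complete}

\subsection{Preliminaries}

Both propositions come from the same observation. For $z\in X$ and $\delta>0$, consider the shell
\[
H_n(z,\delta):=\big\{y\in X:|\dist(y_i,z_i)-\psi_i(n)|\le\delta\text{ for some }i\big\}.
\]
For each $i$, the condition confines $y_i$ to two intervals (or arcs) of length at most $2\delta$. Hence
\begin{equation}\label{shell}
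\mu(H_n(z,\delta))\le4d\delta.
\end{equation}
If $y\notin H_n(z,\delta)$ and $|y'-y|+|z'-z|\le\delta$, then
\begin{equation}\label{stable}
y'\in B_n(z')\iff y\in B_n(z).
\end{equation}
Indeed, by the triangle inequality, passing from $(y,z)$ to $(y',z')$ changes $\dist(y_i,z_i)-\psi_i(n)$ by at most $\delta$, which is too little to change its sign.

\subsection{The measure of $A_n$ within a cylinder}

\begin{proof}[Proof of Proposition~\ref{mean}]
Let $J:=J_n(z)$. Every $x\in J$ satisfies $|x-z|\le\gamma^n$. By \eqref{stable}, the conditions $T^nx\in B_n(x)$ and $T^nx\in B_n(z)$ are then equivalent unless $T^nx\in H_n(z,\gamma^n)$. Hence, by [F2] and \eqref{shell},
\[
\big|\mu(J\cap A_n)-\mu(J)\mu(B_n(z))\big|\le\mu\big(J\cap T^{-n}H_n(z,\gamma^n)\big)\le4d\gamma^n\mu(J).
\]
Now divide by $\mu(J)$.
\end{proof}

\subsection{The measure of the undecided cylinders}

\begin{proof}[Proof of Proposition~\ref{undecided}]
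Put $\delta:=\gamma^m+\gamma^{n-m}$, and fix $J\in\PP_m$ and $z\in J$. Suppose that $x\in J$ and $T^mx\notin H_m(z,\delta)$. By [F1], every $x'\in J_n(x)$ satisfies
\[
|T^mx'-T^mx|+|x'-z|\le\delta.
\]
So \eqref{stable} shows that $x'\in A_m$ if and only if $T^mx\in B_m(z)$. The last condition does not involve $x'$, and therefore $x\notin D_{m,n}$. By [F2] and \eqref{shell},
\[
\mu(J\cap D_{m,n})\le\mu\big(J\cap T^{-m}H_m(z,\delta)\big)\le4d\delta\,\mu(J).
\]
Now sum over $J\in\PP_m$.
\end{proof}

The proof of Theorem~\ref{thm2} is complete.

\subsection{A remark on expansion}\label{weak}

Uniform expansion is used in \cite{LLSV} too, although it is not listed among the hypotheses in higher dimensions. Some expansion in each direction is needed. For $T(x_1,x_2)=(2x_1\bmod1,\,x_2)$ and $\psi_1(n)=\psi_2(n)=1/n$, the sum $\Psi$ is bounded, yet $R(x,N)\to\infty$ almost surely by Theorem~\ref{thm1}. It is enough, however, to assume that \emph{for each $i$, some rectangle of $\PP_1$ has $i$-th side shorter than $1$}.

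To see this, note that by [F2] the $i$-th side of $J_n(x)$ is a product of $n$ independent, identically distributed factors of mean less than $1$. Choose $\gamma\in(0,1)$ so that all $d$ of these means are at most $\gamma^2$. By Markov's inequality, the union $G_n$ of the cylinders of order $n$ with diameter greater than $\gamma^n$ has measure at most $d\gamma^n$.

Now replace $A_n$ by $A_n\setminus G_n$. Then $q_n=0$ on $G_n$, and Proposition~\ref{mean} holds for $z\notin G_n$ with the same proof. In Proposition~\ref{undecided}, cylinders $J\subseteq G_m$ contribute nothing. On the other cylinders the argument applies whenever $T^mx\notin G_{n-m}$, so the bound grows by at most $d\gamma^{n-m}$. Almost every $x$ lies in only finitely many $G_n$, so the replacement changes both sums in Lemma~\ref{count} by $O(1)$. Theorem~\ref{thm2} then follows as in \S\ref{modulo}.

\end{document}
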